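\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{repmain}{Theorem \ref{Thm:Main}}
\newtheorem*{repboundary}{Theorem \ref{Thm:Boundary}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Sa}{Sa}
\DeclareMathOperator{\cS}{S}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
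\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title{Minimal flows of homeomorphism groups beyond maximal chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the homeomorphism group of the Hilbert cube or of a closed manifold of dimension at least three. The space of maximal connected chains was long the candidate for the universal minimal flow of $G$. Gutman, Tsankov and Zucker ruled it out by showing that it differs from its Gleason completion, which leaves the completion itself as the candidate. We prove that the completion is not $G$-projective and that its space of probability measures is not affine $G$-projective. It is therefore neither the universal minimal flow, nor the universal minimal proximal flow, nor the Furstenberg boundary of $G$. The witness is a new metrizable flow built from singular discs, and the proof rests on a non-abelian localization theorem for linking numbers.
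\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Gleason's theorem \cite{Gleason}, the projective compact spaces are those with no nontrivial irreducible extension. For flows of a Polish group $G$ these two properties come apart. The only minimal $G$-projective flow is the universal minimal flow $M(G)$ \cite{BallHagler,Bal}. On the other hand, every minimal flow $Y$ has a largest irreducible extension, its \emph{Gleason completion} $\cS_G(Y)$, which is again minimal and is constructed directly from the open sets of $Y$ \cite{AuslanderGlasner,Zucker}. When $M(G)$ is not metrizable, one can still hope to describe it as $\cS_G(Y)$ for a concrete metrizable flow $Y$. This leads to the problem of deciding when a Gleason completion is projective.

If $Y$ has a comeager orbit with stabilizer $L$, then $\cS_G(Y)$ is the Samuel compactification $\Sa(G/L)$ \cite{Zucker}. Bal \cite{Bal} showed that $\Sa(G/L)$ is $G$-projective exactly when $L$ is extremely amenable, and that $P(\Sa(G/L))$ is affine $G$-projective exactly when $L$ is amenable. Here we settle both questions for a well-known flow whose orbits are all meager, so that these criteria do not apply.

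Let $X$ be the Hilbert cube or a closed connected manifold of dimension at least three, and let $G=\Homeo(X)$. The problem of describing $M(G)$ goes back to Uspenskij \cite{Uspenskij} and appears as Questions 22 and 23 in \cite{PestovQuestions}. Uspenskij introduced flows of maximal chains of closed sets, and these give the universal minimal flow for the Cantor set \cite{GlasnerWeiss} and for the Lelek fan \cite{BartosovaKwiatkowska}. Gutman \cite{Gutman} proved that the flow $\cC(X)$ of maximal \emph{connected} chains is minimal and strongly proximal, and asked whether it is $M(G)$. Pestov \cite[Open Problem 6.4.13]{PestovBook} also named it as the likely candidate. Gutman, Tsankov and Zucker \cite{GTZ} then showed that $\cC(X)$ has meager orbits, so that $\cS_G(\cC(X))$ is not metrizable; see \cite{BCV} for an extension to many other continua. The larger minimal flow produced by these arguments is the Gleason completion of the chain space. They thus leave open that the proposed answer is correct after completion.

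Our main result is that it is not. In Section \ref{Sec:Widths} we construct a metrizable $G$-flow $\cZ(X)$. A chain in $\cC(X)$ records the order in which a growing continuum reaches the open subsets of $X$. A point of $\cZ(X)$ records the order in which a growing family of singular discs comes to link the codimension two subsets of $X$.

\begin{repmain}
There is no $G$-map from $\cS_G(\cC(X))$ to $P(\cZ(X))$. In particular, $\cS_G(\cC(X))$ is not $G$-projective and $P(\cS_G(\cC(X)))$ is not affine $G$-projective.
\end{repmain}

Since the obstruction survives averaging, it is already present in the Furstenberg boundary $\Pi_s(G)$, and hence in the universal minimal proximal flow $\Pi(G)$.

\begin{repboundary}
There is a metrizable minimal strongly proximal $G$-flow $B$ with the following properties.
\begin{enumerate}
\item $B$ is not a factor of $\cS_G(\cC(X))$.
\item There is no Baire measurable equivariant map from an invariant comeager subset of $\cC(X)$ to $B$.
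\end{enumerate}
Consequently none of $M(G)$, $\Pi(G)$ and $\Pi_s(G)$ is a factor of $\cS_G(\cC(X))$.
\end{repboundary}

Both theorems also hold for the identity component of the homeomorphism group of a manifold. The mapping class group and the fundamental group of $X$ can be global sources of minimal flows, but the obstruction found here lives in a single chart. The cases to keep in mind are the Hilbert cube and the spheres. To our knowledge, all previously described minimal flows of the homeomorphism group of the Hilbert cube are factors of $\cS_G(\cC(X))$.

The proof has two parts. An open set of chains is governed by an arc, and an arc can avoid both a circle and a sphere of codimension two. From this we deduce that a map as in Theorem \ref{Thm:Main} would force, with high probability, any sphere in a fixed chart to be linked before any distant solid torus acquires an essential loop. The second part is a localization theorem (Theorem \ref{Thm:Localization}): a disc which links a given sphere must contain an essential loop inside one of two fixed solid tori near that sphere, however far the disc wanders. Applied to two distant spheres, these statements contradict each other.

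The use of chains to build a flow follows Uspenskij, the use of tubes around arcs follows Gutman, and winding numbers were brought to this problem in \cite{GTZ}. The localization theorem is the main new ingredient. Its proof uses the simple connectivity of the disc and a free subgroup of $\SL_2(\Z)$.

We do not compute $M(G)$, so Uspenskij's problem remains open. Our results show that its solution requires data which even a generic connected chain does not carry (see Question \ref{Ques:Metrizable}).

\section{Background}

\subsection{Notation}\label{Sec:Notation}
From now on $X$ is either the Hilbert cube $Q=[-1,1]^{\mathbb N}$ or a closed connected topological manifold of dimension $n\geq3$. For $X=Q$ we put $n=3$ and $G=\Homeo(Q)$. For a manifold, $G$ is any closed subgroup of $\Homeo(X)$ containing the homeomorphisms isotopic to the identity. The closed unit disc in $\C$ is denoted by $\D$. A homeomorphism $g$ acts on functions by $gf:=f\circ g^{-1}$.

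We view $S^n$ as the unit sphere of $\C\times\R^{n-1}$, put $\infty:=(1,0)$, and identify $S^n\setminus\set{\infty}$ with $\R^n$ by stereographic projection. A loop \emph{links} an embedded $(n-2)$-sphere $\sigma\subseteq S^n$ if it avoids $\sigma$ and is nonzero in $H_1(S^n\setminus\sigma;\Z)\simeq\Z$.

Fix an open set $U\subseteq X$ which is not dense, together with a homeomorphism $U\simeq\R^n\times F$. Here $F$ is a point if $X$ is a manifold, and $F=Q$ if $X=Q$. Let
\[
q\colon X\to S^n
\]
be the continuous map which is the projection to $\R^n$ on $U$ and equals $\infty$ elsewhere. Functions on $S^n$ are regarded as functions on $X$ by composing with $q$.

Let $H$ be the group of diffeomorphisms of $\R^n$ which are joined to the identity by a compactly supported smooth isotopy. We embed $H$ in $G$ by letting $g\in H$ act as $g\times\mathrm{id}$ on $U$ and trivially elsewhere. Then $q$ is $H$-equivariant.

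We use two standard facts. The first holds because $X$ is strongly locally homogeneous and no point separates a connected open set (for $Q$, see \cite{vanMill}). The second is the isotopy extension theorem \cite[Chapter 8]{Hirsch}.

\begin{fact}\label{Fact:Transitive}
If $V\subseteq X$ is open and connected, then the elements of $G$ with compact support in $V$ act transitively on ordered pairs of distinct points of $V$.
\end{fact}

\begin{fact}\label{Fact:Isotopy}
Let $K\subseteq\R^n$ be compact and let $(e_t)_{t\in[0,1]}$ be a smooth isotopy of embeddings of a neighbourhood of $K$ into $\R^n$, with $e_0$ the inclusion. Then $e_1$ agrees on $K$ with an element of $H$.
\end{fact}

\subsection{Topological dynamics}
Our general reference is \cite{Glasner}. A \emph{$G$-flow} is a nonempty compact Hausdorff space on which $G$ acts continuously, and a \emph{$G$-map} is a continuous equivariant map. A surjective $G$-map $Y'\to Y$ is an \emph{extension}, and $Y$ is then a \emph{factor} of $Y'$. The space $P(Y)$ of regular Borel probability measures on a flow $Y$ is an \emph{affine $G$-flow}, that is, a compact convex set on which $G$ acts continuously and affinely.

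A flow is \emph{minimal} if all its orbits are dense, and \emph{proximal} if the orbit closure of each pair of points meets the diagonal. We call $Y$ \emph{strongly proximal} if $P(Y)$ is proximal. The flows $M(G)$, $\Pi(G)$ and $\Pi_s(G)$ are universal among the minimal, the minimal proximal and the minimal strongly proximal flows respectively. Thus each minimal strongly proximal flow is a factor of all three.

\begin{fact}[{\cite[Chapter III]{Glasner}}]\label{Fact:Boundary}
Every affine $G$-flow contains a minimal strongly proximal subflow.
\end{fact}

\subsection{Gleason completions and projectivity}
An extension $\pi\colon Y'\to Y$ is \emph{irreducible} if no proper closed subset of $Y'$ maps onto $Y$. Equivalently, every nonempty open subset of $Y'$ contains $\pi^{-1}(O)$ for some nonempty open $O\subseteq Y$. The Gleason completion $\cS_G(Y)\to Y$ is the largest irreducible extension of $Y$: every other irreducible extension of $Y$ is a factor of it \cite{Zucker}.

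A flow is \emph{$G$-projective} if every $G$-map out of it lifts along every extension of the target. \emph{Affine $G$-projectivity} is defined in the same way with affine flows and affine maps \cite{Bal}. Lifting the map to a point shows that a $G$-projective flow maps to every flow, and that an affine $G$-projective flow maps to every affine flow.

\subsection{Maximal connected chains}
Let $\cC(X)$ be the space of maximal chains of subcontinua of $X$, with the topology inherited from the double hyperspace of $X$. A compatible metric on $X$ induces an iterated Hausdorff metric on $\cC(X)$. Each $c\in\cC(X)$ is an arc in the hyperspace running from a singleton, its \emph{root}, to $X$. A \emph{ray} is a continuous injection $\phi\colon[0,\infty)\to X$ with dense image. It determines the chain $\set{\phi([0,t]):t\geq0}\cup\set{X}$.

\begin{fact}[\cite{Gutman}; see also {\cite[Section 2]{GTZ}}]\label{Fact:Rays}
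The space $\cC(X)$ is a minimal $G$-flow in which the chains given by rays are dense.
\end{fact}

\section{The flow of widths}\label{Sec:Widths}

We say that a complex valued function $f$ \emph{winds} along a loop $\ell$ if $f\circ\ell$ avoids $0$ and has nonzero winding number about $0$.

\begin{defn}
Let $d\colon\D\to X$ be continuous. The \emph{width} of $d$ is the function $w_d\colon C(X,\C)\to[0,\infty)$ given by
\[
w_d(f):=\sup\set{\min|f\circ d\circ\ell| : \ell\text{ is a loop in }\D\text{ and }f\text{ winds along }d\circ\ell},
\]
where $\sup\emptyset=0$. Let $\cW(X)$ be the closure, in the topology of pointwise convergence, of the set of all finite maxima of widths.
\end{defn}

We have $0\leq w_d(f)\leq\|f\|$. A perturbation of a loop in $\C\setminus\set{0}$ by less than its distance to $0$ preserves its winding number, so
\begin{equation}\label{Eq:Lipschitz}
|w_d(f)-w_{d'}(f')|\leq\|f\circ d-f'\circ d'\|.
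\end{equation}
Hence $\cW(X)$ consists of $1$-Lipschitz functions on a separable space, and it is compact and metrizable. The formula $(gw)(f):=w(f\circ g)$ sends $w_d$ to $w_{g\circ d}$, and the Lipschitz bound shows that it makes $\cW(X)$ a $G$-flow. The pointwise order on $\cW(X)$ is closed and invariant. Its least element is $0$ and its greatest element is $w_X:=\sup_d w_d$.

\begin{defn}
Let $\cZ(X)$ be the set of closed, connected, linearly ordered subsets of $\cW(X)$ which contain $0$ and $w_X$, with the Vietoris topology.
\end{defn}

\begin{prop}
$\cZ(X)$ is a metrizable $G$-flow.
\end{prop}
\begin{proof}
The defining conditions are closed and invariant, so we only need $\cZ(X)\neq\emptyset$. The space $C(\D,X)$ is separable and path connected. Choose a continuous path $(d_t)_{t\geq0}$ in it with dense image and with $d_0$ constant, and put $u_t:=\sup_{s\leq t}w_{d_s}\in\cW(X)$. By \eqref{Eq:Lipschitz}, the increasing path $t\mapsto u_t$ is continuous, starts at $0$ and converges to $w_X$. Thus $\set{u_t:t\geq0}\cup\set{w_X}\in\cZ(X)$.
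\end{proof}

\subsection{Tests}
A \emph{test} is a function $f\in C(X,\C)$ with $\|f\|\leq1$. For tests $f,f_1,f_2$ we write $f\Rightarrow f_1\vee f_2$ if every $w\in\cW(X)$ with $w(f)>0$ satisfies $\max(w(f_1),w(f_2))=1$. When $f_1=f_2$ we write $f\Rightarrow f_1$. This condition on $w$ is closed and is preserved by finite maxima, so it suffices to verify it for the widths $w_d$. In particular, $f\Rightarrow f'$ holds whenever $|f'|=1$ on $\set{f\neq0}$ and $f'$ winds along every loop along which $f$ winds.

\begin{lemma}\label{Lem:Invariance}
Let $f$ be a test and suppose that $k\in G$ is the identity on an open set containing $\set{|f|<1}$. Then $w(kf)=w(f)$ for all $w\in\cW(X)$.
\end{lemma}
\begin{proof}
We have $|kf|=|f|$ everywhere, and $kf=f$ near the zeros of $f$. Hence $kf=uf$ for a continuous function $u$ on $X$ of modulus one. For any disc $d$, the function $u\circ d$ has winding number zero along every loop in $\D$. So $w_d(kf)=w_d(f)$, and the equality passes to maxima and limits.
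\end{proof}

For tests $f$ and $f'$ define
\begin{align*}
\ev{f<f'}&:=\set{\zeta\in\cZ(X):\text{some }w\in\zeta\text{ has }w(f)>0\text{ and }w(f')<1},\\
\ev{f\ll f'}&:=\set{\zeta\in\cZ(X):\text{some }w\in\zeta\text{ has }w(f)=1\text{ and }w(f')=0}.
\end{align*}
The first set is open, the second is closed, and $g\ev{f\ll f'}=\ev{gf\ll gf'}$ for $g\in G$. Directly from the definitions,
\begin{equation}\label{Eq:Monotone}
\text{if }f\Rightarrow e\text{ and }e'\Rightarrow f',\text{ then }\ev{f<f'}\subseteq\ev{e\ll e'}.
\end{equation}

Our tests will come from $S^n$. Given an embedded $(n-2)$-sphere $\sigma\subseteq S^n$, a \emph{$\sigma$-test} is a continuous map $f\colon S^n\to\D$ which vanishes near $\sigma$ and winds along exactly those loops in $\set{f\neq0}$ that link $\sigma$. If $\sigma$ is round, one obtains $\sigma$-tests by multiplying a homotopy equivalence $S^n\setminus\sigma\to\partial\D$ by a cutoff function vanishing near $\sigma$.

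\subsection{A likely event}
Two compact subsets of $\R^n$ are \emph{separated} if they lie strictly on opposite sides of an affine hyperplane.

\begin{lemma}\label{Lem:Five}
For every $\nu\in P(\cZ(X))$ there are a round $(n-2)$-sphere $\mu\subseteq\R^n$, a round circle $\lambda\subseteq\R^n$ separated from $\mu$, a $\mu$-test $b$ and a test $t\colon S^n\to\D$ such that:
\begin{enumerate}
\item $|t|=1$ near $\lambda$, and $t$ winds along $\lambda$;
\item $\nu(\ev{b<t})\geq4/5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write points of $\R^n=\C\times\R^{n-2}$ as $(z,u)$, and let $\omega=e^{2\pi i/5}$. For $j\in\Z/5\Z$, let $\mu_j$ be the sphere of radius $1$ about $(2\omega^j,0)$ in the hyperplane $\omega^j\R\times\R^{n-2}$. Let $\lambda_j$ be the circle of radius $7/4$ about $(-\omega^j,0)$ in $\C\times\set{0}$. The hyperplane $\operatorname{Re}(\omega^{-j}z)=7/8$ separates $\mu_j$ from $\lambda_j$.

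Suppose $l\neq j$. The flat ball bounded by $\mu_l$ meets $\C\times\set{0}$ in the segment from $\omega^l$ to $3\omega^l$. Since
\[
|\omega^l+\omega^j|\leq2\cos(\pi/5)<7/4<2\leq|3\omega^l+\omega^j|,
\]
the circle $\lambda_j$ crosses this ball exactly once, transversally. Thus $\lambda_j$ links $\mu_l$.

Choose thin closed tubular neighbourhoods $\Theta_j$ of the $\lambda_j$, disjoint from all five spheres. Let $b_l$ be a $\mu_l$-test of modulus one on $\bigcup_j\Theta_j$. Let $t_j$ be $(z+\omega^j)/|z+\omega^j|$ multiplied by a cutoff function which is supported in $\Theta_j$ and equals $1$ near $\lambda_j$. Then $t_j\Rightarrow b_l$ whenever $l\neq j$. Lifting the flat disc bounded by $\lambda_j$ to $U$ shows that $w_X(b_l)=1$.

Let $\zeta\in\cZ(X)$ and $j\neq l$. As $\zeta$ is connected and contains $0$ and $w_X$, some $w\in\zeta$ satisfies $\max(w(b_j),w(b_l))=1/2$. Then $w(t_j)=w(t_l)=0$, so $\zeta$ lies in $\ev{b_j<t_j}$ or in $\ev{b_l<t_l}$. Every $\zeta$ therefore lies in at least four of the five sets $\ev{b_j<t_j}$, and one of these sets has measure at least $4/5$.
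\end{proof}

\section{Localization of linking}

Let $\kappa\colon S^n\to\D$ be the projection to the first factor of $\C\times\R^{n-1}$, so that $\kappa(\infty)=1$. Put $z_0=0$, $z_1=i/4$ and $z_2=-i/4$, and define
\[
\sigma_j:=\kappa^{-1}(z_j),\qquad T:=\set{|\kappa|\geq1/2}.
\]
The $\sigma_j$ are round $(n-2)$-spheres. A loop links $\sigma_j$ exactly when $\kappa-z_j$ winds along it.

We will show that a disc containing a loop in $T$ which links $\sigma_0$ also contains a loop which links $\sigma_1$ or $\sigma_2$ and stays away from a fixed connected set joining these two spheres to $\infty$. That set is chosen by means of the following algebraic lemma.

\subsection{A free subgroup of \texorpdfstring{$\SL_2(\Z)$}{SL(2,Z)}}
Let $\Gamma:=\SL_2(\Z)$ and
\[
\ma:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\mb:=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\mm:=\ma\mb=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
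\]
The matrices $\ma$ and $\mb$ generate $\Gamma$, and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ conjugates $\ma^{-1}$ to $\mb$.

\begin{lemma}\label{Lem:Free}
There is a conjugate $\pp$ of $\ma$ in $\Gamma$ such that $\pp$ and $\mm$ freely generate a free subgroup $\Lambda\leq\Gamma$.
\end{lemma}
\begin{proof}
Let $h=\left(\begin{smallmatrix}4&-1\\1&0\end{smallmatrix}\right)$ and $\pp:=h\ma h^{-1}$. Then $\mm':=h^{-1}\mm h=\left(\begin{smallmatrix}5&-1\\11&-2\end{smallmatrix}\right)$, and it suffices to show that $\ma$ and $\mm'$ are free. Under the action on $\R\cup\set{\infty}$ we have
\[
11\,\mm'(x)-5=\frac{-1}{11x-2}.
\]
So $\mm'$ maps the complement of $J_-:=[1/11,3/11]$ into $J_+:=[4/11,6/11]$, and its inverse maps the complement of $J_+$ into $J_-$. These are disjoint subsets of $I:=(0,1)$. Hence every nonzero power of $\mm'$ maps the complement of $I$ into $I$. Every nonzero power of $\ma$ maps $I$ into its complement, and the ping-pong lemma applies.
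\end{proof}

\subsection{The localization theorem}

\begin{theorem}\label{Thm:Localization}
There are disjoint compact sets $A,Y\subseteq S^n$, where $Y$ is path connected and contains $\sigma_1\cup\sigma_2\cup\set{\infty}$, with the following property. If a continuous map $d\colon\D\to S^n$ sends some loop to a loop in $T$ linking $\sigma_0$, then it sends some loop to a loop in $A$ linking $\sigma_1$ or $\sigma_2$.
\end{theorem}
\begin{proof}
Let $S':=S^n\setminus(\sigma_1\cup\sigma_2)$. The group $\pi_1(\D\setminus\set{z_1,z_2},1)$ has a free basis $x_1,x_2$, where $x_j$ is a positively oriented simple loop around $z_j$ and $x_1x_2$ is the class of $\partial\D$. Define homomorphisms $\rho$ onto $\Gamma$ and $\chi$ onto $\Z$ by
\[
\rho(x_1)=\ma,\quad\rho(x_2)=\mb,\qquad\chi(x_1)=1,\quad\chi(x_2)=-1.
\]
Composing with $\kappa$, we also regard $\rho$ and $\chi$ as homomorphisms on $\pi_1(S',\infty)$. Let $\cP\to S'$ and $\cL\to S'$ be the associated regular covers, with deck groups $\Gamma$ and $\Z$. Fix points $o\in\cP$ and $o'\in\cL$ over $\infty$ such that the lifts of a loop $\ell$ starting at these points end at $\rho(\ell)o$ and $\chi(\ell)+o'$.

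\medskip\noindent\emph{Step 1: the set $Y$.}
For $j=1,2$ let $\Delta_j$ be the closed disc of radius $1/8$ about $z_j$. Consider paths $\beta_j\colon[0,1]\to\D$ which run straight from $1$ to $1/2$, then stay in $\set{|z|<1/2}$, and meet $\Delta_1\cup\Delta_2$ only at their endpoint, which lies on $\partial\Delta_j$. Every conjugate of $x_j$ is represented by a loop $y_j=\beta_j\cdot\partial\Delta_j\cdot\beta_j^{-1}$ with $\beta_j$ of this kind. Since $\rho$ is onto, $\pp$ is conjugate to $\ma$, and $\pp^{-1}$ is conjugate to $\mb$, we can choose the $\beta_j$ so that
\[
\rho(y_1)=\pp,\qquad\rho(y_2)=\pp^{-1}.
\]

The paths $\beta_j$ may cross themselves and each other, but they have embedded lifts. As $n\geq3$, there are injective paths $e_1,e_2\colon[0,1]\to S^{n-2}$ with disjoint images. Put
\[
\gamma_j(s):=\Big(\beta_j(s),\sqrt{1-|\beta_j(s)|^2}\;e_j(s)\Big)\in S^n.
\]
Since $|\beta_j(s)|<1$ for $s>0$, the $\gamma_j$ are arcs which meet only at $\infty$. Let
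\[
Y:=\kappa^{-1}(\Delta_1)\cup\gamma_1\cup\gamma_2\cup\kappa^{-1}(\Delta_2),\qquad Y':=Y\cap S'.
\]
Thus $Y$ consists of two disjoint tubes joined by an arc, and $Y\cap T$ is a subarc containing $\infty$. The group $\pi_1(Y',\infty)$ is generated by the loops $\gamma_j\cdot\ell\cdot\gamma_j^{-1}$ with $\ell$ a loop in $\kappa^{-1}(\Delta_j\setminus\set{z_j})$. Such a loop projects to a power of $y_j$. Therefore
\begin{equation}\label{Eq:Cyclic}
\rho(\ell)=\pp^{\chi(\ell)}\qquad\text{for all }\ell\in\pi_1(Y',\infty).
\end{equation}

\medskip\noindent\emph{Step 2: the cover $\cP$ near $Y$.}
For $x\in S'$ consider the maps of fibers $\iota\colon\cL_x\to\cP_x$ satisfying $\iota(k+u)=\pp^k\iota(u)$ for all $k\in\Z$ and $u\in\cL_x$. As $x$ varies, these maps form a covering space of $S'$. The map over $\infty$ which sends $o'$ to $o$ is fixed by the monodromy of a loop $\ell$ exactly when $\rho(\ell)=\pp^{\chi(\ell)}$. By \eqref{Eq:Cyclic}, it extends to a continuous section $x\mapsto\iota_x$ over $Y'$. A section of a covering space over a closed subset of a metrizable space extends to a neighbourhood of that subset \cite[Th\'eor\`eme II.3.3.1]{Godement}. So we may take $\iota_x$ to be defined and continuous on an open set $N'$ with $Y'\subseteq N'\subseteq S'$.

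\medskip\noindent\emph{Step 3: the cover $\cP$ over $T$.}
Let $\cT$ be the component of $\cP|_T$ containing $o$. If $\ell$ is a loop in $T$ based at $\infty$ and $\kappa\circ\ell$ has winding number $k$, then $\rho(\ell)=\mm^k$. Hence $\cT\to T$ is a regular cover whose deck group is the infinite cyclic group $\langle\mm\rangle$, and this group is the stabilizer of $\cT$ in $\Gamma$. A loop in $T$ has a closed lift to $\cT$ if and only if it does not link $\sigma_0$.

The set $\Lambda\cT$ is clopen in $\cP|_T$ and meets each fiber in one $\Lambda$-orbit. By Lemma \ref{Lem:Free} there is a homomorphism $\eps\colon\Lambda\to\langle\mm\rangle$ with $\eps(\mm)=\mm$ and $\eps(\pp)=1$. As $\eps$ is the identity on the stabilizer of $\cT$, the formula
\[
\eta(hu):=\eps(h)u\qquad(h\in\Lambda,\ u\in\cT)
\]
defines a continuous fiber preserving map $\eta\colon\Lambda\cT\to\cT$. It satisfies $\eta(hu)=\eps(h)\eta(u)$ for all $h\in\Lambda$ and $u\in\Lambda\cT$.

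The set of $x\in N'\cap T$ with $\iota_x(\cL_x)\subseteq\Lambda\cT$ is clopen in $N'\cap T$. It contains $\infty$, and hence the whole arc $Y\cap T$. Its complement in $N'\cap T$ is thus closed in $N'$ and disjoint from $Y'$. Removing this complement from $N'$, we may assume that $\iota_x(\cL_x)\subseteq\Lambda\cT$ for every $x\in N'\cap T$. For such $x$ the map $\eta\circ\iota_x$ is constant, because $\eps(\pp)=1$. Its value $\theta(x)\in\cT_x$ depends continuously on $x$.

The set $N:=N'\cup\sigma_1\cup\sigma_2$ is an open neighbourhood of $Y$ in $S^n$. Choose an open set $A_0\supseteq S^n\setminus N$ whose closure $A$ is disjoint from $Y$.

\medskip\noindent\emph{Step 4: a cover of the disc.}
Let $d\colon\D\to S^n$ be continuous and suppose that it sends no loop to a loop in $A$ linking $\sigma_1$ or $\sigma_2$. The open sets $D_0:=d^{-1}(A_0)$ and $D_1:=d^{-1}(N)$ cover $\D$. Since $\chi$ is the difference of the winding numbers of $\kappa-z_1$ and $\kappa-z_2$, it vanishes on the image of every loop in $D_0$. So $d|_{D_0}$ has a continuous lift $\tilde d\colon D_0\to\cL$.

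Form a covering space $\cQ\to\D$ by gluing the pullback of $\cP$ to $D_0$ to the trivial cover $\Gamma\times D_1$. Over a point $x\in D_0\cap D_1$, the gluing identifies
\[
(h,x)\in\Gamma\times D_1\qquad\text{with}\qquad h\cdot\iota_{d(x)}(\tilde d(x))\in\cP_{d(x)}.
\]
Let $D_T:=d^{-1}(T)$. By Step 3, the pullback of $\Lambda\cT$ to $D_0\cap D_T$ and the set $\Lambda\times(D_1\cap D_T)$ match under this identification. Their union $\cQ_T$ is clopen in $\cQ|_{D_T}$ and meets every fiber over $D_T$. Map the first piece to $\cT$ by $\eta$, and the second by $(h,x)\mapsto\eps(h)\theta(d(x))$. The two maps agree on the overlap, since
\[
\eta\big(h\cdot\iota_{d(x)}(\tilde d(x))\big)=\eps(h)\theta(d(x)).
\]
We obtain a continuous map $\cQ_T\to\cT$ lying over $d$.

Now let $\ell$ be a loop in $D_T$, and lift it to $\cQ$ starting at a point of $\cQ_T$. The lift stays in $\cQ_T$, and it is closed because $\D$ is simply connected. Its image in $\cT$ is a closed lift of $d\circ\ell$. Hence $d\circ\ell$ does not link $\sigma_0$.
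\end{proof}

We restate the theorem in terms of tests. Fix a continuous function $\varphi\colon[0,1]\to[0,1]$ which is $0$ on $[0,1/2]$ and $1$ on $[2/3,1]$, and put
\[
v:=\varphi(|\kappa|)\,\frac{\kappa}{|\kappa|},\qquad E:=\set{|\kappa|\leq2/3}\subseteq\R^n.
\]
Then $v$ is a $\sigma_0$-test which vanishes outside $T$ and has modulus one outside the compact tube $E$.

\begin{defn}
A \emph{ring test} is a $\sigma$-test $r$, for a round sphere $\sigma$, such that $\sigma$ and $\infty$ lie in the same component of $S^n\setminus\supp r$.
\end{defn}

Translations of $\R^n$ extend to homeomorphisms of $S^n$ fixing $\infty$. So they act on functions on $S^n$, and they preserve the class of ring tests.

\begin{cor}\label{Cor:Localization}
There are ring tests $r_1,r_2$ such that $\tau v\Rightarrow\tau r_1\vee\tau r_2$ for every translation $\tau$ of $\R^n$.
\end{cor}
\begin{proof}
Let $r_j$ be $(\kappa-z_j)/|\kappa-z_j|$ multiplied by a cutoff function which equals $1$ on $A$ and vanishes near $Y$. These are ring tests. If $d\colon\D\to X$ satisfies $w_d(\tau v)>0$, then Theorem \ref{Thm:Localization} applied to $\tau^{-1}\circ q\circ d$ gives $w_d(\tau r_1)=1$ or $w_d(\tau r_2)=1$.
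\end{proof}

\section{The Gleason completion of the chain space}

In the next two subsections, $\mu$ is a round $(n-2)$-sphere in $\R^n$ and $\lambda$ is a round circle separated from it.

\subsection{Moving chains}
The first lemma is a form of Gutman's description of open sets of chains by tubes \cite{Gutman}.

\begin{lemma}\label{Lem:Tube}
Let $O\subseteq\cC(X)$ be nonempty and open. There are a connected open set $V\subseteq X$ and disjoint nonempty open sets $V_0,V_1\subseteq V$ with the following property. If a chain has its root in $V_0$ and has a member $K\subseteq V$ meeting $V_1$, then it belongs to $O$.
\end{lemma}
\begin{proof}
By Fact \ref{Fact:Rays}, there are a ray $\phi$ and $\eps>0$ such that $O$ contains every chain at distance at most $4\eps$ from the chain of $\phi$. Choose $R>0$ such that $\phi([0,R])$ is $\eps$-dense. Choose $0<\delta<R/2$ such that $\phi$ maps subintervals of $[0,R]$ of length $\delta$ to sets of diameter less than $\eps$. Extend the inverse of $\phi|_{[0,R]}$ to a continuous map $p\colon X\to[0,R]$. Let $V$ be the component of
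\[
\set{x\in X:\operatorname{dist}(x,\phi(p(x)))<\eps}
\]
containing $\phi([0,R])$, and put $V_0:=V\cap\set{p<\delta}$ and $V_1:=V\cap\set{p>R-\delta}$.

Let $c$ be a chain with root in $V_0$ and with a member $K$ as in the statement. If $L\in c$ and $L\subseteq K$, then $p(L)$ is an interval $[a,s(L)]$ with $a<\delta$. So $L$ is within $2\eps$ of $\phi([0,s(L)])$. The function $s(L)$ is continuous and therefore takes every value in $[\delta,R-\delta]$. Thus each $\phi([0,t])$ with $t\leq R$ is within $3\eps$ of a member of $c$. Finally, the members of $c$ containing $K$ and the sets $\phi([0,t])$ with $t\geq R$ are all within $4\eps$ of $X$, which belongs to both chains. Hence $c\in O$.
\end{proof}

\begin{lemma}\label{Lem:MoveChain}
Let $c\in\cC(X)$ have its root outside $\overline U$, and let $O\subseteq\cC(X)$ be nonempty and open. There are $k\in G$ and an open set $N\supseteq\mu\cup\lambda$ in $\R^n$ such that $k$ is the identity on $q^{-1}(N)$ and
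\[
kgc\in O\qquad\text{for all }g\in H.
\]
\end{lemma}
\begin{proof}
Let $\Omega:=X\setminus q^{-1}(\mu\cup\lambda)$. As $n\geq3$, the sets $\mu$ and $\lambda$ are disjoint smooth submanifolds of codimension at least two. So every point of $X$ has arbitrarily small open neighbourhoods which meet $\Omega$ in a dense connected subset. It follows that $\Omega$ meets every connected open set in a dense connected subset.

Take $V,V_0,V_1$ from Lemma \ref{Lem:Tube}, and let $x_0\in\Omega$ be the root of $c$. By Fact \ref{Fact:Transitive} there is $k_1\in G$, compactly supported in $\Omega$, with $k_1x_0\in V\cap\Omega$. Choose a nondegenerate member $K\in c$ so small that $K\cap U=\emptyset$ and $k_1K\subseteq V\cap\Omega$. Pick $x_1\in K\setminus\set{x_0}$. By Fact \ref{Fact:Transitive} again, there is $k_2\in G$, compactly supported in $V\cap\Omega$, with $k_2k_1x_0\in V_0$ and $k_2k_1x_1\in V_1$.

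Put $k:=k_2k_1$. Its support is a compact subset of $\Omega$, which gives the set $N$. Any $g\in H$ fixes $K$ pointwise, so $kgc$ has root $kx_0\in V_0$ and has the member $kK\subseteq V$, which meets $V_1$. Thus $kgc\in O$.
\end{proof}

\subsection{Moving tests}

\begin{lemma}\label{Lem:MoveTests}
Let $\tau$ be a translation and let $r$ be a ring test such that $\tau E$ and $\supp r$ are separated. Let $N_\mu$ and $N_\lambda$ be tubular neighbourhoods of $\mu$ and $\lambda$. Then there is $g\in H$ such that:
\begin{enumerate}
\item $g\tau v$ is a $\mu$-test of modulus one outside $N_\mu$;
\item $gr$ is supported in $N_\lambda$, and every loop along which $gr$ winds is non-contractible in $N_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Shrinking $N_\mu$ and $N_\lambda$, we may assume that their closures are separated. We first move the two compact sets one at a time.

The maps
\[
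\Big(z,\sqrt{1-|z|^2}\,e\Big)\mapsto\Big(sz,\sqrt{1-s^2|z|^2}\,e\Big)\qquad(|z|<1,\ e\in S^{n-2},\ 0<s\leq1)
\]
are embeddings of $\set{|\kappa|<1}$ into $\R^n$. They fix $\sigma_0$, and as $s$ decreases they move $E$ into any given neighbourhood of $\sigma_0$. Some orientation preserving similarity takes $\sigma_0$ to $\mu$, and the group of these similarities is connected and contains $\tau$. By Fact \ref{Fact:Isotopy} there is $g_1\in H$ with $g_1(\tau\sigma_0)=\mu$ and $g_1(\tau E)\subseteq N_\mu$.

Let $\sigma$ be the round sphere associated with $r$. Choose a smooth path $(p_s)_{s\in[0,1]}$ in $S^n\setminus\supp r$ from $\infty$ to a point of $\sigma$. Choose a smooth path of rotations $R_s$ of $S^n$ with $R_0=\mathrm{id}$ and $R_sp_s=\infty$. Near $\supp r$, the $R_s$ form an isotopy of embeddings into $\R^n$. The round sphere $R_1\sigma$ passes through $\infty$, so it meets $\R^n$ in an affine $(n-2)$-plane. After a rigid motion this plane is $\set{0}\times\R^{n-2}\subseteq\C\times\R^{n-2}$. On its complement apply the isotopy
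\[
(z,u)\mapsto(z|z|^{s-1},su),
\]
with $s$ decreasing from $1$ to a small positive number. This moves the image of $\supp r$ into an arbitrarily thin solid torus about the unit circle of $\C\times\set{0}$. Loops in $\supp r$ which link $\sigma$ become loops linking the plane, so they are non-contractible in this solid torus. Finish with an orientation preserving similarity taking the unit circle to $\lambda$. By Fact \ref{Fact:Isotopy}, we get $g_2\in H$ satisfying (2).

It remains to find $g\in H$ which agrees with $g_1$ on $\tau E$ and with $g_2$ on $\supp r$. Choose isotopies from the identity to $g_1$ and to $g_2$; the tracks of the two compact sets under them are bounded. First translate $\supp r$ away from $\tau E$ by a long vector $\xi$ normal to a separating hyperplane. Next run the first isotopy on $\tau E$, and the second isotopy, translated by $\xi$, on $\supp r+\xi$. Then rotate $\xi$ until it is normal to a hyperplane separating $\overline{N_\mu}$ from $\overline{N_\lambda}$ and points to the side of $\lambda$. Finally shrink $\xi$ to zero. If $\xi$ is long enough, the two sets remain disjoint throughout. Fact \ref{Fact:Isotopy} applied to their union gives $g$.
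\end{proof}

\subsection{Failure of projectivity}

\begin{theorem}\label{Thm:Main}
There is no $G$-map from $\cS_G(\cC(X))$ to $P(\cZ(X))$. In particular, $\cS_G(\cC(X))$ is not $G$-projective and $P(\cS_G(\cC(X)))$ is not affine $G$-projective.
\end{theorem}
\begin{proof}
Write $S:=\cS_G(\cC(X))$ and let $\pi\colon S\to\cC(X)$ be the irreducible extension. If $S$ were $G$-projective, or if $P(S)$ were affine $G$-projective, there would be a $G$-map $S\to P(\cZ(X))$. So it suffices to derive a contradiction from such a map $\psi$.

Apply Lemma \ref{Lem:Five} to any measure in the image of $\psi$ to obtain $\mu,\lambda,b$ and $t$. As $\ev{b<t}$ is open, the set of $y\in S$ with $\psi(y)(\ev{b<t})>3/4$ is open and nonempty. By irreducibility there is a nonempty open $O\subseteq\cC(X)$ such that
\begin{equation}\label{Eq:Decided}
\psi(y)(\ev{b<t})>3/4\qquad\text{whenever }\pi(y)\in O.
\end{equation}
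Fix a chain $c$ with root outside $\overline U$ and a point $y_0\in\pi^{-1}(c)$, and put $\nu:=\psi(y_0)$. Take $k$ and $N$ from Lemma \ref{Lem:MoveChain}. Choose open tubular neighbourhoods $N_\mu,N_\lambda\subseteq N$ of $\mu$ and $\lambda$ such that $b=0$ on $N_\mu$ and $|t|=1$ on $N_\lambda$.

We claim that
\begin{equation}\label{Eq:Before}
\nu(\ev{\tau v\ll r})>3/4
\end{equation}
for every translation $\tau$ and every ring test $r$ such that $\tau E$ and $\supp r$ are separated. Take $g\in H$ from Lemma \ref{Lem:MoveTests}. Both $b$ and $g\tau v$ are $\mu$-tests, and $|g\tau v|=1$ on $\set{b\neq0}$, so $b\Rightarrow g\tau v$. The function $t$ has modulus one on $N_\lambda$ and winds along every non-contractible loop there, so $gr\Rightarrow t$. By \eqref{Eq:Monotone},
\[
\ev{b<t}\subseteq\ev{g\tau v\ll gr}.
\]
Since $k$ is the identity on $q^{-1}(N)$, we have $kgr=gr$. By Lemma \ref{Lem:Invariance} we also have $w(kg\tau v)=w(g\tau v)$ for all $w\in\cW(X)$. Hence
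\[
\ev{b<t}\subseteq\ev{kg\tau v\ll kgr}=kg\ev{\tau v\ll r}.
\]
As $\pi(kgy_0)=kgc\in O$, equivariance of $\psi$ and \eqref{Eq:Decided} give
\[
\nu(\ev{\tau v\ll r})=\psi(kgy_0)\big(kg\ev{\tau v\ll r}\big)\geq\psi(kgy_0)(\ev{b<t})>3/4.
\]
This proves the claim.

Let $r_1,r_2$ be as in Corollary \ref{Cor:Localization}. Choose a translation $\tau$ such that the compact set $E\cup\supp r_1\cup\supp r_2$ is separated from its image under $\tau$. By \eqref{Eq:Before}, each of the four sets
\[
\ev{v\ll\tau r_1},\qquad\ev{v\ll\tau r_2},\qquad\ev{\tau v\ll r_1},\qquad\ev{\tau v\ll r_2}
\]
has $\nu$-measure greater than $3/4$. So some $\zeta\in\cZ(X)$ belongs to all of them.

For $j=1,2$ pick $w_j\in\zeta$ with $w_j(v)=1$ and $w_j(\tau r_j)=0$, and let $w$ be the smaller of $w_1$ and $w_2$. Then $w(\tau r_1)=w(\tau r_2)=0$. By Corollary \ref{Cor:Localization},
\[
w(v)=1\quad\text{and}\quad w(\tau v)=0.
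\]
In the same way, the last two sets give $w'\in\zeta$ with $w'(\tau v)=1$ and $w'(v)=0$. Thus $w$ and $w'$ are incomparable, although $\zeta$ is linearly ordered.
\end{proof}

\begin{theorem}\label{Thm:Boundary}
There is a metrizable minimal strongly proximal $G$-flow $B$ with the following properties.
\begin{enumerate}
\item $B$ is not a factor of $\cS_G(\cC(X))$.
\item There is no Baire measurable equivariant map from an invariant comeager subset of $\cC(X)$ to $B$.
\end{enumerate}
Consequently none of $M(G)$, $\Pi(G)$ and $\Pi_s(G)$ is a factor of $\cS_G(\cC(X))$.
\end{theorem}
\begin{proof}
By Fact \ref{Fact:Boundary}, the metrizable flow $P(\cZ(X))$ contains a minimal strongly proximal subflow $B$. Theorem \ref{Thm:Main} gives (1). The final assertion follows because $B$ is a factor of each of the three universal flows.

For (2), suppose that $\psi$ is such a map. It is continuous on some dense $G_\delta$ set $C_1\subseteq\cC(X)$ contained in its domain. By the Kuratowski--Ulam theorem, the invariant set
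\[
C_2:=\set{c\in\cC(X):gc\in C_1\text{ for comeager many }g\in G}
\]
is comeager, and it lies in the domain of $\psi$. If $c_i\to c$ in $C_2$, choose $g\in G$ moving $c$ and all the $c_i$ into $C_1$. Then $\psi(c_i)=g^{-1}\psi(gc_i)\to\psi(c)$, so $\psi|_{C_2}$ is continuous.

Let $S\subseteq\cC(X)\times B$ be the closure of the graph of $\psi|_{C_2}$. This is a subflow which projects onto $\cC(X)$. Its fibers over points of $C_2$ are singletons, and these singletons are dense in $S$. Hence $S\to\cC(X)$ is irreducible, and $S$ is a factor of $\cS_G(\cC(X))$. Projecting $S$ to $B$ contradicts (1).
\end{proof}

Theorem \ref{Thm:Main} does not exclude a description of $M(G)$ by a metrizable flow larger than $\cC(X)$.

\begin{question}\label{Ques:Metrizable}
Let $G=\Homeo(Q)$. Is $M(G)$ the Gleason completion of a metrizable flow? If so, can this flow be taken to be a minimal subflow of $\cC(Q)\times\cZ(Q)$?
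\end{question}

\begin{thebibliography}{BCV24}

\bibitem[AG77]{AuslanderGlasner}
J.~Auslander and S.~Glasner, \emph{Distal and highly proximal extensions of minimal flows}, Indiana Univ. Math. J. \textbf{26} (1977), 731--749.

\bibitem[Bal25]{Bal}
J.~Bal, \emph{Projectivity in topological dynamics}, arXiv preprint, November 2025.

\bibitem[BCV24]{BCV}
G.~Basso, A.~Codenotti and A.~Vaccaro, \emph{Surfaces and other Peano continua with no generic chains}, arXiv:2403.08667.

\bibitem[BH96]{BallHagler}
R.~N.~Ball and J.~N.~Hagler, \emph{The Gleason cover of a flow}, Ann. New York Acad. Sci. (1996).

\bibitem[BK19]{BartosovaKwiatkowska}
D.~Barto\v{s}ov\'a and A.~Kwiatkowska, \emph{The universal minimal flow of the homeomorphism group of the Lelek fan}, Trans. Amer. Math. Soc. \textbf{371} (2019), 6995--7027.

\bibitem[Gla76]{Glasner}
S.~Glasner, \emph{Proximal flows}, Lecture Notes in Mathematics 517, Springer, 1976.

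\bibitem[Gle58]{Gleason}
A.~M.~Gleason, \emph{Projective topological spaces}, Illinois J. Math. \textbf{2} (1958), 482--489.

\bibitem[God58]{Godement}
R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem[GTZ21]{GTZ}
Y.~Gutman, T.~Tsankov and A.~Zucker, \emph{Universal minimal flows of homeomorphism groups of high-dimensional manifolds are not metrizable}, Math. Ann. \textbf{379} (2021), 1605--1622.

\bibitem[Gut08]{Gutman}
Y.~Gutman, \emph{Minimal actions of homeomorphism groups}, Fund. Math. \textbf{198} (2008), 191--215.

\bibitem[GW03]{GlasnerWeiss}
E.~Glasner and B.~Weiss, \emph{The universal minimal system for the group of homeomorphisms of the Cantor set}, Fund. Math. \textbf{176} (2003), 277--289.

\bibitem[Hir76]{Hirsch}
M.~W.~Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem[Pes06]{PestovBook}
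V.~Pestov, \emph{Dynamics of infinite-dimensional groups}, University Lecture Series 40, American Mathematical Society, 2006.

\bibitem[Pes07]{PestovQuestions}
V.~Pestov, \emph{Forty-plus annotated questions about large topological groups}, in: Open problems in topology II, Elsevier, 2007; arXiv:math/0512564.

\bibitem[Usp00]{Uspenskij}
V.~Uspenskij, \emph{On universal minimal compact $G$-spaces}, Topology Proc. \textbf{25} (2000), 301--308.

\bibitem[vM01]{vanMill}
J.~van Mill, \emph{The infinite-dimensional topology of function spaces}, North-Holland, 2001.

\bibitem[Zuc21]{Zucker}
A.~Zucker, \emph{Maximally highly proximal flows}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 2220--2240.

\end{thebibliography}

\end{document}
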